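# A short proof of the phase transition for global testing in the mixed-membership block model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cammarata and Ke showed that a test combining the degree variance with the signed 4-cycle count is optimally adaptive for distinguishing a mixed-membership stochastic block model from an Erdős–Rényi graph. We give a short, self-contained proof of all three parts of this result: the null law, the power, and the matching lower bound. One expansion, controlled by counting uncovered vertices, handles both statistics under both hypotheses. The lower bound follows from one trace identity and is explicit and independent of the number of communities.

## 1. The theorem

Let $\Pi$ be an $n\times K$ matrix whose rows $\pi_i'$ are probability vectors. Let $P$ be a symmetric $K\times K$ matrix with nonnegative entries, and put $\Omega=\Pi P\Pi'$. Given $\Pi$, the adjacency matrix $A$ is symmetric with zero diagonal, and the entries $A_{ij}$, $i<j$, are independent Bernoulli$(\Omega_{ij})$ variables. All parameters may depend on $n$. There are two versions of the model.

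- **Fixed memberships.** Put $h=n^{-1}\sum_i\pi_i$ and $G=n^{-1}\Pi'\Pi$.
- **Random memberships.** The $\pi_i$ are i.i.d. Put $h=\mathbb E\pi_1$ and $G=\mathbb E\pi_1\pi_1'$.

In both versions, define
$$
\alpha=h'Ph,\qquad \sigma^2=\alpha(1-\alpha),\qquad M=P-\alpha\mathbf 1\mathbf 1',
$$
$$
\delta=\frac{n^{3/2}\|Mh\|^2}{\sigma^2},\qquad \tau=\frac{n^2\|M\|^4}{\sigma^4},\qquad \beta=\max(\delta,\tau).
$$
Here $\|\cdot\|$ is the Euclidean or operator norm. Note that $h'Mh=0$. The null model $\mathrm{ER}(n,\alpha)$ is the case $K=1$, in which $G=1$ and $M=0$.

Let $d_i$ be the degrees and $\bar d$ their mean. Put $\hat\alpha=\bar d/(n-1)$, $\hat\sigma^2=\hat\alpha(1-\hat\alpha)$, and
$$
X=\frac{\sum_i(d_i-\bar d)^2}{(n-1)\hat\sigma^2},\qquad
Q=\sum_{i,j,k,l\text{ distinct}}(A_{ij}-\hat\alpha)(A_{jk}-\hat\alpha)(A_{kl}-\hat\alpha)(A_{li}-\hat\alpha).
$$
The degree, quadrilateral and power enhancement (PE) statistics are
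$$
\psi_1=\frac{X-n}{\sqrt{2n}},\qquad \psi_2=\frac{Q}{\sqrt8\,n^2\hat\sigma^4},\qquad S=\psi_1^2+\psi_2^2 .
$$
They may be defined arbitrarily when $\hat\sigma=0$. The PE test rejects when $S$ exceeds a given quantile of $\chi^2_2$.

**Theorem.** Fix constants $c<1$ and $g>0$.

**(a) Null law.** If $A\sim\mathrm{ER}(n,\alpha)$ with $\alpha\le c$ and $n\alpha\to\infty$, then $(\psi_1,\psi_2)\Rightarrow N(0,I_2)$. Hence $S\Rightarrow\chi^2_2$, and the PE test has its nominal level asymptotically.

**(b) Power.** Suppose the memberships are fixed, $0<\alpha\le c$, $G\succeq gI$ and $\beta\to\infty$. Then
$$
\mathbb P\big(\max(\psi_1,\psi_2)\ge g^4\beta/3\big)\to1 .
$$
Hence $S\to\infty$ in probability, and the power of the PE test tends to one.

**(c) Lower bound.** Let $\mathbb P_1$ be the law of $A$ under random memberships, with any $K$, any membership distribution and any $\alpha\in(0,1)$. Let $\mathbb P_0=\mathrm{ER}(n,\alpha)$. If $\varepsilon:=\delta+\sqrt\tau<1$, then
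$$
\chi^2(\mathbb P_1\,\|\,\mathbb P_0)\le\frac{\exp(3\varepsilon/2)}{1-\varepsilon}-1 .
$$
In particular, the divergence tends to zero if $\beta\to0$.

This is the main result of Cammarata and Ke [CK], namely their Theorems 3.1, 3.4 and 3.5. All numbering and comments refer to the arXiv version.

They write $\alpha$ and $\hat\alpha$ in place of $\sigma^2$ and $\hat\sigma^2$ in the definitions of $\delta$, $\tau$ and $\psi_2$. For $\alpha\le c$, this changes $\delta$ and $\tau$ only by bounded factors. Section 8 shows that their Theorem 3.4 follows exactly as printed. It also shows that the printed Theorems 3.1 and 3.5 need the factor $1-\alpha$ in dense regimes.

## 2. Previous work and what is new

The only proof of the full result that I know is that of [CK, Appendices D–J], who follow the framework of Jin, Ke and Luo [JKL]. It has three parts.

- The null law uses three applications of the martingale central limit theorem, with a separate analysis of the plug-in error $\hat\alpha-\alpha$ for each statistic.
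- The power uses separate mean and variance calculations for $X$ and $Q$. The calculation for $Q$ treats 21 types of terms one at a time. Truncation arguments then handle the random denominators.
- The lower bound splits an exponent into nine sums of four types, diagonalizes $M$, and bounds an exponential moment for each type.

Several ingredients and related results are known independently. When $\alpha$ is known, joint normality of centered subgraph counts is due to Janson [J]; see [JŁR, Theorem 6.43]. Brune, Flossdorf and Jentsch [BFJ] apply that theory to goodness-of-fit tests. Signed cycle tests come from [BDER, B]. Bangachev and Bresler [BB] study dense block models with non-vanishing community proportions. They show that the edge, wedge and 4-cycle counts together suffice whenever any constant-degree polynomial test succeeds.

The present proof makes three simplifications.

1. **One expansion covers every case.** Proposition 1 treats both statistics, both hypotheses and the plug-in error with a single counting bound.
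2. **The two statistics are used together.** We do not show that each statistic has power whenever its own signal diverges. That is harder, and for $\psi_1$ it is false (Section 8). Instead, every error is $O_P(1+\tau^{3/4})$, which is negligible next to $\max(\delta,\tau)$. This is why crude entrywise bounds suffice.
3. **The exponent in the lower bound is kept whole.** It is a quadratic form in the overlap matrix of two membership samples, and the norm of the centered overlap controls it. The use of an overlap matrix is borrowed from second-moment arguments for sparse block models, such as [BMNN].

The remaining ingredient, Lemma 2, is a special case of Janson's theorem, and I claim no novelty for it. We prove it in full by the classical method of moments, which Banerjee [B] also used for signed cycles.

The only outside tools are the inequalities of Chebyshev and McDiarmid, Slutsky's lemma, and the method of moments. As by-products, (b) drops the assumption in [CK] that $n\alpha$ is bounded below, and (c) is a finite-sample bound that allows $K$ to grow.

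## 3. One expansion

Throughout the paper, put
$$
s=\tau^{1/4}=\frac{\sqrt n\,\|M\|}{\sigma},\qquad D=\frac{\Omega-\alpha\mathbf 1\mathbf 1'}{\sigma}=\frac{\Pi M\Pi'}{\sigma}.
$$
Since $\|\pi_i\|\le1$, we have $|D_{ij}|\le s/\sqrt n$ for all $i,j$.

In Sections 3–5 the memberships are fixed, $0<\alpha\le c$ and $G\succeq gI$. This includes the null model, with $g=1$. Constants $C$ depend only on $c$ and $g$. For $i\ne j$, put
$$
B_{ij}=\frac{A_{ij}-\hat\alpha}{\sigma},\qquad W_{ij}=\frac{A_{ij}-\Omega_{ij}}{\sigma}.
$$
Since $h_k\ge G_{kk}\ge g$, we have $1\le K\le1/g$. Since $P$ is nonnegative, we also have $P_{kl}\le\alpha/g^2$. It follows that
$$
\mathbb EW_{ij}^2\le C,\qquad \|M\|\le C\alpha,\qquad s\le C\sqrt n,\qquad \beta\le Cn^2\alpha. \tag{1}
$$

Let $H$ be either the wedge $\wedge$ (the path with two edges) or the 4-cycle $\square$. Write $v_H$ and $e_H$ for its numbers of vertices and edges. For a symmetric array $N$, define
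$$
\Phi_H(N)=n^{-v_H/2}\sum_{\phi}\ \prod_{xy\in E(H)}N_{\phi(x)\phi(y)},
$$
where $\phi$ runs over the injections $V(H)\to\{1,\dots,n\}$.

We have $d_i-\bar d=\sum_{j\ne i}(A_{ij}-\hat\alpha)$ and $\sum_{i\ne j}(A_{ij}-\hat\alpha)^2=n(n-1)\hat\sigma^2$. Expanding the squares in $X$ therefore gives the first identity below. The second is the definition of $\psi_2$.
$$
\psi_1=\frac n{n-1}\,\frac{\sigma^2}{\hat\sigma^2}\,\frac{\Phi_\wedge(B)}{\sqrt2},\qquad
\psi_2=\frac{\sigma^4}{\hat\sigma^4}\,\frac{\Phi_\square(B)}{\sqrt8}. \tag{2}
$$

**Proposition 1.** Suppose $n^2\alpha\to\infty$. Then $\hat\sigma/\sigma\to1$ in probability. For both choices of $H$, we have $\Phi_H(W)=O_P(1)$ and
$$
\Phi_H(B)=\Phi_H(W)+\Phi_H(D)+O_P\big(n^{-1/2}+s+s^{e_H-1}\big).
$$

*Proof.* The entries of $D$ sum to $n^2h'Mh/\sigma=0$. So by (1) and Chebyshev's inequality,
$$
\zeta:=\frac{n(\alpha-\hat\alpha)}{\sigma}=\frac{\operatorname{tr}D-\sum_{i\ne j}W_{ij}}{n-1}=O_P(1).
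$$
Hence $|\hat\sigma^2-\sigma^2|\le|\hat\alpha-\alpha|=O_P(\sigma/n)$. This is $o_P(\sigma^2)$ because $n\sigma\to\infty$.

Now substitute $B_{ij}=W_{ij}+D_{ij}+\zeta/n$ into $\Phi_H$ and expand. Each term assigns one of the three summands to each edge of $H$. Consider a term with $a$ edges carrying $D$ and $b$ edges carrying $\zeta/n$. Let $u$ be the number of *uncovered* vertices, meaning those that lie on no $W$-edge. The term equals
$$
(\zeta/n)^b\,n^{-v_H/2}\sum_\phi\kappa_\phi W_\phi ,
$$
where $W_\phi$ is the product over the $W$-edges, and $\kappa_\phi$ is deterministic with $|\kappa_\phi|\le(s/\sqrt n)^a$.

Each $W_\phi$ is a product of distinct independent centered variables. Thus $\mathbb EW_\phi W_{\phi'}=0$ unless the two products contain the same variables, and in that case it is at most $C$. For a given $\phi$, this happens for at most $v_H!\,n^u$ maps $\phi'$, because $\phi'$ must send the covered vertices onto the same set as $\phi$ does. So the sum over $\phi$ has second moment at most $Cn^{v_H+u}(s/\sqrt n)^{2a}$, and the term is
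$$
O_P\big(s^a\,n^{(u-a-2b)/2}\big). \tag{3}
$$
Taking $a=b=u=0$ gives $\Phi_H(W)=O_P(1)$. It remains to bound the terms other than $\Phi_H(W)$ and $\Phi_H(D)$. All of them have $a\le e_H-1$.

Deleting $m$ edges from a cycle isolates at most $m$ vertices. The same holds for the wedge unless both edges are deleted. Outside that exception, $u\le a+b$, so (3) is $O_P(s^an^{-b/2})$. This is $O_P(n^{-1/2})$ if $a=0$, and $O_P(s+s^{e_H-1})$ otherwise.

In the exceptional case, $u=3$ and $(a,b)$ is $(1,1)$ or $(0,2)$. Then (3) is $O_P(s)$ or $O_P(n^{-1/2})$, respectively. ∎

## 4. Power: proof of (b)

By (1), $\beta\to\infty$ forces $n^2\alpha\to\infty$, so Proposition 1 applies.

Add the $O(n^{v_H-1})$ non-injective maps to the sum defining $\Phi_H(D)$. Each contributes at most $n^{-v_H/2}(s/\sqrt n)^{e_H}$ in absolute value. Since $v_H\le e_H+1$, the total change is $O(s^{e_H}/\sqrt n)$, which is $O(s^{e_H-1})$ by (1).

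The completed sums are $n^{-3/2}\|D\mathbf 1\|^2$ for the wedge and $n^{-2}\operatorname{tr}D^4$ for the cycle. Since $\Pi'\Pi\succeq gnI$,
$$
\|D\mathbf 1\|^2=\frac{n^2\|\Pi Mh\|^2}{\sigma^2}\ge g\,n^{3/2}\delta,\qquad
\operatorname{tr}D^4\ge\|D\|^4\ge\Big(\frac{gn\|M\|}{\sigma}\Big)^4=g^4n^2\tau .
$$
Proposition 1 now gives
$$
\Phi_\wedge(B)\ge g\,\delta-O_P(1+s),\qquad \Phi_\square(B)\ge g^4\tau-O_P(1+s^3). \tag{4}
$$
Because $s\le\beta^{1/4}$, both errors are $o_P(\beta)$. Since $g\le1$, the larger of the two left sides is at least $(g^4-o_P(1))\beta$. Part (b) follows from (2) and $\sqrt8<3$. ∎

## 5. Null law: proof of (a)

Under the null, $D=0$ and $s=0$. Proposition 1 then gives $\Phi_H(B)=\Phi_H(W)+o_P(1)$. By (2) and Slutsky's lemma, it suffices to prove the following.

**Lemma 2.** Under the null with $n\sigma^2\to\infty$, the pair $(\Phi_\wedge(W),\Phi_\square(W))$ converges in law to independent normal variables $N(0,2)$ and $N(0,8)$.

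*Proof.* A Gaussian law is determined by its moments, so it is enough to show that the mixed moments converge. Fix $p,q\ge0$. Expand $\mathbb E[\Phi_\wedge(W)^p\Phi_\square(W)^q]$ as a sum over placements of $p$ wedges and $q$ four-cycles, which we call copies. Counted with multiplicity, the copies have $\ell=2p+4q$ edges and $\ell+p$ vertices.

Group the placements by their *pattern*, that is, by which vertices of different copies coincide. The number of patterns is bounded independently of $n$. Fix a pattern, and let the union of its copies have $v$ vertices and $e$ edges. This pattern has $(1+o(1))n^v$ placements, all with the same expectation.

That expectation vanishes unless every edge lies in at least two copies, so assume this. Two inequalities follow.

- We have $e\le\ell/2$.
- We have $v-e\le p/2$. Indeed, $v-e$ is at most the number of tree components of the union. A tree component contains no four-cycle, so it contains at least two wedges.

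Since $\mathbb EW_{ij}^2=1$ and $|W_{ij}|\le1/\sigma$, we have $|\mathbb EW_{ij}^m|\le\sigma^{2-m}$ for $m\ge2$. The pattern therefore contributes, in absolute value, at most
$$
n^{v-(\ell+p)/2}\,\sigma^{2e-\ell}=n^{\,v-e-p/2}\,(n\sigma^2)^{\,e-\ell/2}.
$$
This tends to zero unless both inequalities are equalities.

Suppose they are, so that $e=\ell/2$ and $v=(\ell+p)/2$. Every edge, and hence every vertex, lies in at least two copies. By these counts, each lies in exactly two. Edges that share a vertex must then lie in the same two copies. As the copies are connected, each component of the union consists of two copies that coincide.

Conversely, every pattern of this form contributes $1+o(1)$. It is specified by a pairing of the wedges, a pairing of the cycles, and an isomorphism within each pair. The wedge has 2 automorphisms and the cycle has 8. So the limiting moment is
$$
(p-1)!!\,2^{p/2}\cdot(q-1)!!\,8^{q/2}
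$$
when $p$ and $q$ are both even, and zero otherwise. These are the required Gaussian moments. ∎

## 6. Lower bound: proof of (c)

Put $\xi_{ij}=(A_{ij}-\alpha)/\sigma$. Given $\Pi$, the likelihood ratio of the edge $ij$ is $1+D_{ij}\xi_{ij}\ge0$. Hence
$$
L:=\frac{d\mathbb P_1}{d\mathbb P_0}=\mathbb E_\Pi\prod_{i<j}(1+D_{ij}\xi_{ij}).
$$
Let $\tilde\Pi$ be an independent copy of $\Pi$, and put $\tilde D=\tilde\Pi M\tilde\Pi'/\sigma$. Under $\mathbb P_0$, the $\xi_{ij}$, $i<j$, are independent with mean zero and variance one. Therefore
$$
1+\chi^2=\mathbb E_0L^2=\mathbb E\prod_{i<j}(1+D_{ij}\tilde D_{ij})\le\mathbb E\exp\Big(\frac12\sum_{i\ne j}D_{ij}\tilde D_{ij}\Big). \tag{5}
$$
The last step uses $1+x\le\exp(x)$. Each factor is nonnegative, being the mean of a product of two likelihood ratios.

Write the overlap matrix as
$$
Z=\Pi'\tilde\Pi=nhh'+\sqrt n\,Y,\qquad Y=\frac1{\sqrt n}\sum_i(\pi_i\tilde\pi_i'-hh'),
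$$
and let $R=\|Y\|_F$ be the Frobenius norm of $Y$. Because $h'Mh=0$,
$$
\sum_{i,j}D_{ij}\tilde D_{ij}=\frac{\operatorname{tr}(MZMZ')}{\sigma^2}
=\frac{2n^{3/2}(Mh)'Y(Mh)+n\operatorname{tr}(MYMY')}{\sigma^2}
\le2\delta R+\sqrt\tau\,R^2 .
$$
The diagonal terms sum to at most $s^2=\sqrt\tau$ in absolute value. Since $2R\le1+R^2$, the exponent in (5) is at most $\varepsilon(1+R^2)/2$.

We bound $R$ by McDiarmid's inequality [McD]. It states that if $f$ is a function of independent variables, and changing the $i$th variable changes $f$ by at most $c_i$, then
$$
\mathbb P(f-\mathbb Ef>t)\le\exp\Big(-2t^2\Big/\sum_ic_i^2\Big)\qquad(t>0).
$$

The matrices $\pi_i\tilde\pi_i'$ are independent, with mean $hh'$, nonnegative entries and Frobenius norm at most one. So $\mathbb ER^2\le1$, and changing one of them changes $R$ by at most $\sqrt{2/n}$. Thus $U=\max(R-1,0)$ satisfies $\mathbb P(U^2>t)\le\exp(-t)$ for $t>0$. Finally, $1+R^2\le3+2U^2$, so
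$$
1+\chi^2\le\exp(3\varepsilon/2)\,\mathbb E\exp(\varepsilon U^2)\le\frac{\exp(3\varepsilon/2)}{1-\varepsilon}.
$$
This completes the proof of the theorem. ∎

## 7. The phase transition for a single pair of hypotheses

As in [CK], part (b) concerns fixed memberships and part (c) concerns random ones. For completeness, we put both in the same model.

**Corollary 3.** Let $\mathbb P_0$ and $\mathbb P_1$ be as in (c).

1. If $\beta\to0$, the two error probabilities of any test sum to at least $1-o(1)$.
2. Suppose $\alpha\le c$, $G\succeq gI$ and $\beta\to\infty$. Take any $t_n\to\infty$ with $t_n=o(\beta^2)$. Then both error probabilities of the test $\{S>t_n\}$ tend to zero.

*Proof.* The first claim follows from (c), since the total variation distance is at most $\frac12\sqrt{\chi^2}$.

For the second claim, the derivation of $\beta\le Cn^2\alpha$ in (1) also applies to the population parameters. So $n^2\alpha\to\infty$, and Proposition 1 and (2) give $S=O_P(1)$ under $\mathbb P_0$.

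Under $\mathbb P_1$, use bars for the fixed-membership parameters of the realized $\Pi$. Since $K\le1/g$, both $\bar h-h$ and $\bar G-G$ are $O_P(n^{-1/2})$. Since $h_k\ge g$ and $P$ is nonnegative, $\bar\alpha/\alpha\to1$ in probability, and hence $\bar\sigma/\sigma\to1$ in probability.

Moreover, $\bar\alpha-\alpha=\bar h'M\bar h-h'Mh=O_P(\|M\|/\sqrt n)$. The same bound then holds for $\bar M-M$ and for $\bar M\bar h-Mh$. Consequently
$$
\bar\tau=(1+o_P(1))\,\tau,\qquad \sqrt{\bar\delta}=(1+o_P(1))\sqrt\delta+O_P(n^{-1/4}s).
$$
So with probability tending to one, $\bar\beta\ge\beta/2$, $\bar G\succeq gI/2$ and $0<\bar\alpha\le(1+c)/2$. Part (b) holds along every sequence of such $\Pi$, and therefore uniformly over them. Conditioning on $\Pi$ finishes the proof. ∎

## 8. Comparison with the printed statements

Nothing in this section is used in the proofs above.

**The normalization of $Q$.** The quadrilateral statistic in [CK] is
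$$
\psi_2^\circ=\frac{Q}{\sqrt8\,n^2\hat\alpha^2}=(1-\hat\alpha)^2\psi_2 .
$$
We showed that $\hat\alpha-\alpha\to0$ in probability. Since $\alpha\le c$, part (b) holds for $\psi_2^\circ$ with a smaller constant, and Corollary 3 holds unchanged. Part (a) holds for $\psi_2^\circ$ when $\alpha\to0$, which their Theorem 3.4 assumes under the null. That theorem therefore follows exactly as printed.

If instead $\alpha\to\alpha_*>0$, part (a) shows that $\psi_2^\circ\Rightarrow N(0,(1-\alpha_*)^4)$. So their Theorem 3.1 needs the normalization used here to hold on its whole stated range.

**Densities near one.** Their Theorem 3.5 does not state the assumption $\alpha\le c$, but its proof treats $1/(1-\alpha)$ as a constant. Under that assumption the theorem follows from (c). Without it, the factor $1-\alpha$ in our $\beta$ is necessary.

To see this, take two equally likely pure communities and $P=\mathbf 1\mathbf 1'-(2/n)I_2$. Then $\alpha=1-1/n$, $Mh=0$ and $\|M\|=2/n$, so their $\beta_n$ tends to zero. Here $D_{ij}=-x_ix_j/(n\sigma)$, where the $x_i$ are independent uniform signs. The product of the $\xi_{ij}$ around any 4-cycle thus has coefficient $(n\sigma)^{-4}=(n-1)^{-2}$ in $L$. These products are centered and orthonormal under $\mathbb P_0$, so
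$$
\chi^2\ge3\binom n4(n-1)^{-4}\to\frac18 .
$$

**The individual tests.** The bounds (4) replace the intermediate mean and variance estimates in their Theorems 3.2 and 3.3, which we neither use nor reprove. They show that $\psi_2\to\infty$ in probability whenever $\tau\to\infty$. Together with (a), this gives their Corollary 3.3.

They also show that $\psi_1\to\infty$ in probability whenever $\delta/(1+\tau^{1/4})\to\infty$. This covers $\delta\to\infty$ under the condition $\|M\|\le C\|Mh\|$. That condition is used in the proof of their Theorem 3.2 but is absent from its statement.

Some such condition is needed. Take $P=I_2$ and two pure communities whose sizes differ by $m\sim n^{1/3}$. The stated hypotheses hold, and $\delta\asymp m^2/\sqrt n\to\infty$. But the graph consists of two disjoint cliques, so $|d_i-\bar d|\le m$ and $\hat\sigma^2\to1/4$. Hence $X=O(m^2)=o(n)$ and $\psi_1\to-\infty$, contrary to their Theorem 3.2 and Corollary 3.2. The conclusion for the PE test is unaffected: Section 4 proves it without this condition.
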